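\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{qn}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\su}{\subseteq}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title{Dissociated sets of transpositions and the iterated logarithm\\ in the rainbow cycle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of transpositions is \emph{dissociated} if no non-empty subset of it can be multiplied, in any order, to give the identity. Alon, Buci\'c, Sauermann, Zakharov and Zamir asked how large such a set in $S_k$ can be, as a test of whether the factor $\log\log n$ in their theorem on rainbow cycles is needed. They placed the answer between $k(\log k)^{1-o(1)}$ and $O(k\log^2k)$. We prove an upper bound of $O(k\log k\log\log k)$, so the answer is $k(\log k)^{1+o(1)}$.

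We also show that the factor $\log\log n$ \emph{is} needed for the stronger statement that their proof establishes. There are properly edge-coloured robust sublinear expanders of average degree $\Omega(\log n\log\log n)$ in which some vertex lies on no rainbow cycle.
\end{abstract}

\section{Introduction}

How many elements of a finite group force a relation in which no element is used twice? In an abelian group of order $n$ any $\log_2n+1$ elements suffice, because two subsets have the same sum and their common elements cancel. Without commutativity the cancellation fails, and the question becomes one about edge-coloured graphs. An edge-colouring is \emph{proper} if edges sharing a vertex get different colours, and a subgraph is \emph{rainbow} if all its edges get different colours. If the edges of a Cayley graph are coloured by their generators, then a rainbow cycle is a relation without repetitions.

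Keevash, Mubayi, Sudakov and Verstra\"ete \cite{KMSV} asked which average degree forces a rainbow cycle in a properly edge-coloured graph on $n$ vertices. The hypercube shows that $\Omega(\log n)$ is needed, and this is conjectured to be the truth (see \cite[Conjecture 8.1]{Mon}). After work of Das, Lee and Sudakov \cite{DLS}, Janzer \cite{Jan} and Tomon \cite{Tom}, the upper bound was brought down to $O(\log^2n)$ by Janzer and Sudakov \cite{JS} and by Kim, Lee, Liu and Tran \cite{KLLT}. Alon, Buci\'c, Sauermann, Zakharov and Zamir \cite{ABSZZ} then proved $O(\log n\log\log n)$. Their theorem has since been extended to clique subdivisions by Kuang and Wang \cite{KW} and given a short proof by Lin \cite{Lin}, but the factor $\log\log n$ remains.

The best known constructions come from transpositions, and the authors of \cite{ABSZZ} singled out the following test case \cite[Question 10.4]{ABSZZ}. Let $t(k)$ be the least $t$ such that among any $t$ transpositions in $S_k$ there are distinct ones $\tau_1,\dots,\tau_m$, with $m\ge1$, whose product is the identity. They proved that
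\[
\Big(\frac12+o(1)\Big)\frac{k\log k}{\log\log k}\le t(k)\le O(k\log^2k).
\]
The Cayley graph here has $n=k!$ vertices, so the second factor $\log k$ in the upper bound is exactly the disputed $\log\log n$. To our knowledge no better bound was known. Our main result determines the exponent of the logarithm.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that $t(k)\le Ck\log k\log\log k$ for all $k\ge3$. Consequently $t(k)=k(\log k)^{1+o(1)}$.
\end{theorem}

In terms of $n=k!$ the bound is $O(\log n\log\log\log n)$. So Cayley graphs of $S_k$ generated by transpositions do not attain the bound of \cite{ABSZZ}.

The proof makes no use of expansion in the Cayley graph. We work in the graph on $k$ vertices whose edges are the given transpositions, and we regard a product as a sequence of swaps of tokens, as in the routing model of Alon, Chung and Graham \cite{ACG}. There are two main ingredients. The first is a mixing lemma in the spirit of Gowers \cite{Gow} and Gowers and Viola \cite{GV}, which cancels side effects that we have no means of computing. The second is a theorem on edge-disjoint paths (Lemma \ref{lem:routing}). Results of this type are known for strong expanders \cite{Fri,AC}. We need one for graphs of degree about $\log k\log\log k$ which may have bisections with only about $\log\log k$ edges per vertex.

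\subsection{Rainbow cycles through a given vertex}

The argument of \cite{ABSZZ} first passes to a robust sublinear expander (the definition is recalled in Section \ref{sec:expanders}). It then fixes an arbitrary vertex $x$, splits the colours at random into two parts, and shows that rainbow paths from $x$ in either part reach most vertices. Hence, in such an expander of average degree at least $10^7\log n\log\log n$ with $n$ large, \emph{every} vertex lies on a rainbow cycle (see the proof of \cite[Proposition 5.1]{ABSZZ}). The authors note that a random split needs the factor $\log\log n$, and they suggest that a more careful split might work at degree $O(\log n)$. We show that, for an arbitrary starting vertex, even the whole palette is not enough.

\begin{theorem}\label{thm:barrier}
There is a constant $c>0$ with the following property. For infinitely many $n$ there is a properly edge-coloured robust sublinear expander with $n$ vertices and average degree at least $c\log n\log\log n$, containing a vertex $x$ that lies on no rainbow cycle. Moreover, rainbow paths from $x$ reach only $o(n)$ vertices.
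\end{theorem}

Thus the degree that forces a rainbow cycle through every vertex of an expander is of order exactly $\log n\log\log n$. Neither theorem settles the conjecture for general graphs, which remains open.

\medskip
\noindent\textbf{Notation.} Logarithms are natural unless a base is shown. For a set $U$ of vertices, $\partial(U)$ is the number of edges with exactly one end in $U$, and these edges form the \emph{cut} of $U$. We identify an edge with the transposition of its ends. A \emph{word} is a sequence of distinct edges. We place a token on each vertex and let the edges of a word swap tokens in turn. Products are read from left to right, so the product of a word sends the initial position of each token to its final position.

\section{Proof Overview}

Let $F$ be the graph formed by the transpositions. It is easy to carry one token along a path of $F$. However, this shifts every other token on the path, and we cannot walk back because the edges are spent. If $F$ has large girth, then there is no local way to repair the damage.

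We therefore do not try to repair it directly. We find disjoint vertex sets $X,Z_1,Z_2$ of the same size, where $X$ carries a well-connected graph, the \emph{highway}, and every vertex of $Z_1\cup Z_2$ has many neighbours in $X$. By sending tokens along the highway we can permute $Z_1$ and $Z_2$ in any way we like, at the price of an unknown permutation of $X$. We can also exchange the tokens on $X$ with those on $Z_1$ or $Z_2$, so each of the three groups of tokens can take a turn at suffering the damage.

In each round, then, we control two groups and lose control of one. Suppose we choose the two controlled permutations uniformly at random. By Bessel's inequality, the resulting distribution has a small Fourier coefficient at every representation whose smallest factor belongs to the uncontrolled group. Each representation is handled during one of the three turns. Hence a bounded number of rounds already produces every element of $\Sym(X)\times\Sym(Z_1)\times\Sym(Z_2)$, including the identity.

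A round needs a bounded number of paths per vertex, and all these paths must be edge-disjoint. The difficulty is that they could use up a sparse cut. We choose the paths to minimise an exponential penalty, summed over a small family of approximate cuts. While the penalty is bounded, the unused edges still form an expander, and an expander contains cheap alternative paths. Comparing our paths with these alternatives shows that the penalty is in fact smaller than we assumed. This leaves room to add the next path.

\section{Expanders}\label{sec:expanders}

\begin{definition}
For $\kappa>0$, a graph on $n\ge2$ vertices is a \emph{$\kappa$-expander} if $\partial(U)\ge\kappa|U|\log(n/|U|)$ for every non-empty vertex set $U$.
\end{definition}

In Section \ref{sec:barrier} we use the related notion from \cite[Definition 3.1]{ABSZZ}. An $n$-vertex graph of average degree $d$ is a \emph{robust sublinear expander} if the following holds for all $0\le\varepsilon\le1$ and all non-empty $U$ with $|U|\le n^{1-\varepsilon}$: after any $\varepsilon d|U|/3$ or fewer edges are deleted, $U$ still has at least $\varepsilon|U|/3$ neighbours outside $U$.

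The next lemma is a variant of the standard extremal argument, as in \cite{Tom,ABSZZ}.

\begin{lemma}\label{lem:extract}
Let $G$ be a graph with at most $N$ vertices and at least $\rho|V(G)|$ edges, where $\rho>\kappa\log N$. Then $G$ contains a $\kappa$-expander of minimum degree at least $\rho-\kappa\log N$.
\end{lemma}

\begin{proof}
Choose a subgraph $H$ maximising $|E(H)|/|V(H)|-\kappa\log|V(H)|$. Let $\mu$ be the maximum and $n=|V(H)|$. Then $\mu\ge\rho-\kappa\log N>0$, so $n\ge2$. Every non-empty $U\su V(H)$ spans at most $|U|(\mu+\kappa\log|U|)$ edges of $H$, with equality for $U=V(H)$. Applying this to $U$ and to its complement gives $\partial(U)\ge\kappa|U|\log(n/|U|)$. Applying it to the complement of a single vertex shows that every degree is at least $\mu$.
\end{proof}

\begin{lemma}\label{lem:split}
If $\kappa$ is large in terms of $r$, then the edges of any $\kappa$-expander can be partitioned into $r$ spanning subgraphs, each containing at least a $1/(2r)$ fraction of every cut.
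\end{lemma}

\begin{proof}
Assign the edges independently and uniformly at random. By the Chernoff bound (Lemma \ref{lem:chernoff}), a given set of size $s\le n/2$ fails with probability at most $r(n/s)^{-\kappa s/(8r)}$. There are at most $(en/s)^s\le(n/s)^{3s}$ such sets. So the total failure probability is at most $r\sum_{s\ge1}2^{-(\kappa/(8r)-3)s}<1$.
\end{proof}

For a non-negative function $f$ on the $n$ vertices, put $\Ent(f)=\sum_vf(v)\log\big(nf(v)/\sum_uf(u)\big)$.

\begin{lemma}\label{lem:ent}
In a $\kappa$-expander, $\kappa\Ent(f)\le\sum_{uv\in E}|f(u)-f(v)|$ for every $f\ge0$.
\end{lemma}

\begin{proof}
The functional $\Ent$ is homogeneous, and it is subadditive by the log-sum inequality. Also $\Ent(1_U)=|U|\log(n/|U|)$. Hence $\kappa\Ent(f)\le\int_0^\infty\partial(\{f>y\})\,dy$, and this integral equals the right-hand side.
\end{proof}

\section{Preliminaries}

\subsection{Probabilistic tools}

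We use the symmetric local lemma \cite{AS} and the following Chernoff bounds (see \cite[Lemma 4.4 and Corollary 4.5]{ABSZZ}).

\begin{lemma}\label{lem:chernoff}
Let $Y$ be a sum of independent indicator variables, with mean $\mu$. Then $\Pr[Y\le(1-\delta)\mu]\le e^{-\delta^2\mu/2}$ for $\delta\ge0$, and $\Pr[Y\ge\tau]\le e^{-\tau/6}$ for $\tau\ge2\mu$.
\end{lemma}

\subsection{A mixing lemma}

We need one fact about the irreducible characters $\chi$ of $S_m$, a special case of a theorem of Liebeck and Shalev \cite{LS}:
\begin{equation}\label{eq:zeta}
\sum_\chi\frac1{\chi(1)}\to2\qquad\text{as }m\to\infty.
\end{equation}
A random element of $\Gamma=S_m\times S_m\times S_m$ has \emph{type $i$}, for $i\in\{0,1,2\}$, if its two coordinates other than the $i$th are jointly uniform on $S_m\times S_m$. Nothing is assumed about the $i$th coordinate. The \emph{sign} of an element of $\Gamma$ is the product of the signs of its coordinates.

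\begin{lemma}\label{lem:mixing}
Let $m$ be sufficiently large and let $\xi_1,\dots,\xi_N$ be independent random elements of $\Gamma$. Suppose that there are at least $18$ of each type among them, and that one of them has a uniformly random sign. Then $\xi=\xi_1\cdots\xi_N$ takes every value in $\Gamma$ with positive probability.
\end{lemma}

\begin{proof}
Let $\rho=\rho_0\otimes\rho_1\otimes\rho_2$ be an irreducible unitary representation of $\Gamma$, where $\rho_i$ has dimension $d_i$, and put $d=d_0d_1d_2$. Suppose that $d_0$ is the smallest of the three dimensions, and let $\zeta=(\zeta_0,\zeta')$ have type $0$. Write $\tau=\rho_1\otimes\rho_2$. Since $\zeta'$ is uniform, Schur orthogonality shows that the random variables $\sqrt{d_1d_2}\,\tau(\zeta')_{ce}$ are orthonormal. By Bessel's inequality,
\[
\|\E\rho(\zeta)\|_{\mathrm{HS}}^2=\sum_{a,b}\sum_{c,e}\big|\E[\rho_0(\zeta_0)_{ab}\,\tau(\zeta')_{ce}]\big|^2\le\frac1{d_1d_2}\sum_{a,b}\E|\rho_0(\zeta_0)_{ab}|^2=\frac{d_0}{d_1d_2}\le d^{-1/3}.
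\]
The same argument applies if $d_1$ or $d_2$ is smallest. So at least $18$ of the matrices $\E\rho(\xi_j)$ have operator norm at most $d^{-1/6}$, and all have norm at most $1$. Their product $\E\rho(\xi)$ therefore has norm at most $d^{-3}$.

Now suppose that $d=1$ and $\rho$ is non-trivial. If some $\rho_i$ is trivial, then $\E\rho(\xi_j)=0$ for every $\xi_j$ of type $i$. Otherwise $\rho$ is the sign. In both cases $\E\rho(\xi)=0$. Fourier inversion and \eqref{eq:zeta} give, for every $g\in\Gamma$,
\[
|\Gamma|\,\Pr[\xi=g]=\sum_\rho d\,\tr\big(\rho(g^{-1})\,\E\rho(\xi)\big)\ge1-\sum_{\rho:\,d>1}\frac1d=1-\bigg(\Big(\sum_\chi\frac1{\chi(1)}\Big)^3-8\bigg)>0.\qedhere
\]
\end{proof}

\subsection{Moving tokens}

If we apply the edges of a trail in order, then the token on its first vertex is carried to its last vertex, and tokens off the trail stay where they are. We also need a version for tokens that are only distinguished by colour.

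\begin{lemma}\label{lem:pebble}
Suppose that the tokens on a path $v_0\dots v_j$ are black or white, with $v_0$ black and $v_j$ white. Then some ordering of the edges of the path exchanges the colours at $v_0$ and $v_j$ and leaves the colour at every other vertex unchanged.
\end{lemma}

\begin{proof}
Let $v_i$ be the last vertex with a black token, and carry this token to $v_j$. This exchanges the colours at $v_i$ and $v_j$ and changes no others. If $i>0$, apply induction to $v_0\dots v_i$.
\end{proof}

\section{Finding an identity}

In this section we deduce Theorem \ref{thm:main} from two lemmas, which are proved in the next two sections. The first supplies the highway. Since $F$ may have very uneven degrees, we allow its vertices to be split into several copies. Formally, a graph $G$ \emph{lies over} $F$ if it comes with a map $\phi\colon V(G)\to V(F)$ that sends edges to edges and distinct edges to distinct edges.

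\begin{lemma}\label{lem:highway}
Let $k$ be sufficiently large, and let $D\ge2$ be an integer with $D\ge10^6\log k\log D$. Let $F$ be a graph with $k$ vertices and average degree at least $800D$. Then there are a graph $G$ lying over $F$, a subgraph $H\su G$ and a set $Z\su V(G)$ such that:
\begin{itemize}
\item[(i)] $H$ is a $\frac{D}{20\log2k}$-expander with all degrees between $D/11$ and $2D$;
\item[(ii)] $|Z|=2|V(H)|$, the map $\phi$ is injective on $Z$, and $\phi(Z)\cap\phi(V(H))=\emptyset$;
\item[(iii)] each vertex of $Z$ has at least $D/40$ neighbours in $H$, and each vertex of $H$ has at most $100D$ neighbours in $Z$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:routing}
For all $0<\alpha\le1$ and $L\ge1$ there is $C_0$ with the following property. Let $D\ge2$, and let $H$ be a $(C_0\log D)$-expander with all degrees between $\alpha D$ and $2D$. Then for every list of pairs of vertices in which each vertex appears at most $L$ times, there are edge-disjoint paths joining the pairs.
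\end{lemma}

A pair of equal vertices is joined by a path without edges.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $r=59$, $\alpha=1/(22r)$ and $L=16000r$, and take $C_0$ from Lemma \ref{lem:routing}. Let $D=\lceil C'\log k\log\log k\rceil$ for a large constant $C'$. By increasing $C$ we may assume that $k$ is large. Then $\log D\le2\log\log k$, so $D\ge10^6\log k\log D$ and $D\ge40rC_0\log(2k)\log D$. Let $F$ be a graph on $k$ vertices with at least $400Dk$ edges. We must find a non-empty word in $F$ whose product is the identity.

Take $G$, $H$ and $Z$ from Lemma \ref{lem:highway}, and identify $Z$ with $\phi(Z)$. Let $X=\phi(V(H))$ and $m=|X|$. A vertex of $H$ has neighbours with distinct images, so $m\ge D/11$ is large. Choose disjoint sets $Z_1,Z_2\su Z$ of size $m$, and put $\Gamma=\Sym(X)\times\Sym(Z_1)\times\Sym(Z_2)$.

By Lemma \ref{lem:split}, we can split $H$ into spanning subgraphs $H_1,\dots,H_r$, each of which satisfies the hypotheses of Lemma \ref{lem:routing}. Next, let each $z\in Z$ spread a weight of $2r$ evenly over its edges to $H$. By (iii), each edge gets at most $80r/D\le1$ and each vertex of $H$ gets at most $8000r$. By the integrality of network flows, we can therefore choose $2r$ edges from each $z$ to $H$ so that every vertex of $H$ meets at most $8000r$ chosen edges. Assign two of the chosen edges at each $z$ to each $H_i$. We call $H_i$ together with its assigned edges a \emph{track}. Different tracks use different edges of $F$, and edge-disjoint paths in a track project to edge-disjoint trails in $F$.

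Fix a track, and denote its two edges at $z$ by $za_z$ and $za_z'$. The track can be used in either of the following two ways.

\emph{Rounds.} For every $\pi\in\Sym(Z_1)\times\Sym(Z_2)$, the track contains a word whose product lies in $\Gamma$ and agrees with $\pi$ on $Z_1\cup Z_2$. Indeed, for each non-trivial cycle $(z_1\,z_2\,\dots\,z_j)$ of $\pi$, list the pairs
\[
(a'_{z_1},a_{z_2}),\ (a_{z_2},a_{z_3}),\ \dots,\ (a_{z_j},a_{z_1}),
\]
and join all listed pairs by Lemma \ref{lem:routing}. Treat the cycles one at a time. Swap along $z_1a'_{z_1}$, carry the token from $z_1$ along the first trail, and swap it into $z_2$. The token from $z_2$ is now at $\phi(a_{z_2})$. Carry it along the second trail, and continue in this way. The last swap puts the token from $z_j$ on $z_1$, and returns to $X$ the token that the first swap placed on $z_1$.

\emph{Exchanges.} For $i\in\{1,2\}$, the track contains a word whose product interchanges the sets $X$ and $Z_i$ and fixes every other vertex. To see this, choose a bijection $z\mapsto x_z$ from $Z_i$ to $X$. Use Lemma \ref{lem:routing} to join each $a_z$ to a vertex of $H$ above $x_z$. This gives edge-disjoint paths in $F$ from $z$ to $x_z$, with all interior vertices in $X$. Colour the tokens on $Z_i$ black and those on $X$ white, and apply Lemma \ref{lem:pebble} to the paths in turn.

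We use $54$ tracks for rounds, with independent uniformly random choices of $\pi$. Their products $\xi_1,\dots,\xi_{54}$ are independent elements of $\Gamma$ of type $0$. We use two tracks for fixed exchanges $\sigma_1,\sigma_1'$ of $X$ with $Z_1$, and two for fixed exchanges $\sigma_2,\sigma_2'$ of $X$ with $Z_2$. Finally, we pick an edge of the last subgraph $H_r$, and let $\epsilon$ be this edge or the empty word, each with probability $1/2$. Then
\[
(\xi_1\cdots\xi_{18})\,\sigma_1\,(\xi_{19}\cdots\xi_{36})\,\sigma_1'\sigma_2\,(\xi_{37}\cdots\xi_{54})\,\sigma_2'\,\epsilon
\]
is always the product of a non-empty word. With $\sigma=\sigma_1\sigma_1'\sigma_2$, it equals
\[
\prod_{j=1}^{18}\xi_j\cdot\prod_{j=19}^{36}\big(\sigma_1\xi_j\sigma_1^{-1}\big)\cdot\prod_{j=37}^{54}\big(\sigma\xi_j\sigma^{-1}\big)\cdot(\sigma\sigma_2')\cdot\epsilon.
\]
All the factors lie in $\Gamma$ and are independent. Those in the three products have types $0$, $1$ and $2$ respectively, and $\epsilon$ has a uniformly random sign. By Lemma \ref{lem:mixing}, the product is the identity with positive probability.
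\end{proof}

\section{Proof of Lemma \ref{lem:highway}}

We find the highway inside a random sample of the vertices, and show that many more vertices are attached to it. The highway depends on the sample, so we take a union bound over small fingerprints of all possible highways, an idea going back to Sapozhenko \cite{Sap}. Put $p=1/100$.

The graph $F$ has a bipartite subgraph of minimum degree at least $200D$. Call its sides $A_0$ and $B$, where $|A_0|\le|B|$. Keep each vertex of $A_0$ with probability $p$. By Lemma \ref{lem:chernoff} and a union bound, there is an outcome in which at most $2p|B|$ vertices are kept and every vertex of $B$ has at least $D$ kept neighbours. Delete edges so that each vertex of $B$ has exactly $D$.

Now split each kept vertex $a$ into $\lceil\deg(a)/(100D)\rceil$ copies of degree at most $100D$, sharing out its edges among them. Let $A$ be the set of copies, so that $|A|\le3p|B|\le k$. The resulting bipartite graph $G$ on $A\cup B$ lies over $F$.

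Let $\gamma=240\log D/D$. For $S\su A$, let $N_S$ be the set of vertices of $B$ with at least $\gamma D/20$ neighbours in $S$. Form $B_1\su B$ by keeping each vertex with probability $p$. With probability $1-o(1)$ we have $|B_1|\ge p|B|/2$, every vertex of $A$ has at most $2D$ neighbours in $B_1$, and
\begin{equation}\label{eq:sample}
|N_S\cap B_1|\le2p|N_S|+s/100\qquad\text{for all integers }s\ge D/11\text{ and all }S\su A\text{ with }|S|\le2\gamma s.
\end{equation}
Indeed, a given pair $(s,S)$ violates \eqref{eq:sample} with probability at most $e^{-s/600}$, and for each $s$ there are at most $(k+1)^{2\gamma s}\le e^{s/1200}$ sets $S$. Fix such a set $B_1$.

The subgraph of $G$ induced by $A\cup B_1$ has $D|B_1|$ edges and at most $\min\{7|B_1|,2k\}$ vertices. Since $D/7-D/20\ge D/11$, Lemma \ref{lem:extract} gives a subgraph $H$ of it satisfying (i). Let $A'\su A$ and $B'\su B_1$ be the sides of $H$, and put $s=|A'|$. The degree bounds give $D/11\le s\le11|B'|$.

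Let $Z^*$ be the set of vertices of $B$ with at least $D/40$ neighbours in $A'$. Form $S\su A'$ by keeping each vertex with probability $\gamma$. Call a vertex \emph{misplaced} if it lies in $B'\setminus N_S$ or in $N_S\setminus Z^*$. Each vertex of $B'$ has at least $D/11$ neighbours in $A'$. So, by Lemma \ref{lem:chernoff}, every vertex is misplaced with probability at most $e^{-\gamma D/120}=D^{-2}$. Only neighbours of $A'$ can be misplaced, and there are at most $100Ds$ of these. By Markov's inequality, there is an outcome with $|S|\le2\gamma s$ and at most $s/100$ misplaced vertices. Now \eqref{eq:sample} gives
\[
|B'|\le|N_S\cap B_1|+\frac s{100}\le2p\Big(|Z^*|+\frac s{100}\Big)+\frac{2s}{100}\le\frac{|Z^*|}{50}+\frac{|B'|}3.
\]
Hence $|Z^*\setminus B'|\ge32|B'|\ge2|V(H)|$. Any set $Z\su Z^*\setminus B'$ of size $2|V(H)|$ satisfies (ii) and (iii). \qed

\section{Proof of Lemma \ref{lem:routing}}

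\subsection{Cheap walks in an expander}

The following lemma is a flow-cut estimate of the kind introduced by Leighton and Rao \cite{LR}. Expansion at every scale reduces the usual loss of $\log n$ to $\log\log n$; related savings appear in \cite{Sey,BJS}. The first half of the proof uses the variational formula for the rate-distortion function \cite[Chapter 10]{CT}. Below, $\omega(R)$ denotes the total weight of the edges of $R$.

\begin{lemma}\label{lem:cheap}
There is an absolute constant $C_1$ with the following property. Let $H$ be a $\kappa$-expander with $n$ vertices, edge set $E$ and maximum degree at most $2D$, and let $\Lambda\ge\max\{1,\log\log n\}$. For any weights $\omega\colon E\to[0,\infty)$ there are a vertex $c$ and walks $R_v$ from each vertex $v$ to $c$, each with at most $C_1D\Lambda/\kappa$ edges, such that
\[
\sum_v\omega(R_v)\le\frac{C_1\Lambda}{\kappa}\,\omega(E).
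\]
\end{lemma}

\begin{proof}
We may assume that $\omega(E)=n$, replacing $\omega$ by a positive constant if it vanishes identically.

\emph{Step 1: reaching half of the vertices.} Give each edge the length $w=\omega+1/D$, and let $\rho$ be the resulting metric. The total length is at most $2n$. For $\theta>0$ let
\[
\Psi(\theta)=\min\Big(\E\rho(v,c)+\frac{I(v;c)}{\theta}\Big),
\]
where $I$ is mutual information and the minimum is over all random pairs of vertices $(v,c)$ with $v$ uniform.

Take a minimiser. Let $\nu$ be the law of $c$, and let $p_v$ be its law given $v$. Then $I(v;c)$ is the average relative entropy of $p_v$ with respect to $\nu$. For any other choice of the laws $p_v$, this average is an upper bound on the mutual information. Optimising each $p_v$ with $\nu$ held fixed, we may therefore assume that $p_v(c)$ is proportional to $\nu(c)e^{-\theta\rho(v,c)}$.

For an edge $uv$ we then have $p_u\ge e^{-2\theta w(uv)}p_v$, so $\sum_c|p_u(c)-p_v(c)|\le4\theta w(uv)$. Lemma \ref{lem:ent} gives
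\[
I(v;c)=\frac1n\sum_c\Ent\big(v\mapsto p_v(c)\big)\le\frac{4\theta\cdot2n}{\kappa n}=\frac{8\theta}{\kappa}.
\]
Using the same pair at $\theta/2$, we get $\Psi(\theta/2)\le\Psi(\theta)+8/\kappa$. Taking $c=v$ shows that $\Psi(\kappa\log n)\le1/\kappa$.

After $O(\Lambda)$ halvings we reach $\theta\le\kappa/800$, and obtain a pair with $I(v;c)\le1/100$ and $\E\rho(v,c)=O(\Lambda/\kappa)$. By Markov's inequality, $\rho(v,c)=O(\Lambda/\kappa)$ with probability at least $0.9$. By Pinsker's inequality, this still holds with probability at least $0.8$ when $v$ and $c$ are sampled independently. So there are a vertex $c$ and a set $Y$ of at least $n/2$ vertices, each joined to $c$ by a path of length $O(\Lambda/\kappa)$. Such a path has $\omega$-weight $O(\Lambda/\kappa)$ and $O(D\Lambda/\kappa)$ edges.

\emph{Step 2: reaching the rest.} Fix $1\le j\le\lceil\log_2n\rceil$, and now give each edge the length $\omega+\lambda$, where $\lambda=2^j/(jD\Lambda)$. Let $A_y$ be the set of vertices at distance more than $y$ from $Y$. Let $y_i$ be the least $y\ge0$ with $|A_y|\le2^{-i}n$, so that $y_1=0$.

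For $y_i\le y<y_{i+1}$, the cut of $A_y$ has at least $\kappa\,2^{-i-1}n\cdot i\log2$ edges, and all of them meet $A_{y_i}$. An edge lies in the cut of $A_y$ for an interval of values $y$ that is no longer than the edge. Integrating over $y$ gives
\[
(y_{i+1}-y_i)\,\kappa\,2^{-i-1}n\cdot i\log2\le n+2D\lambda\,2^{-i}n.
\]
Summing over $i\le j$, we find
\[
y_{j+1}=O\Big(\frac{2^j}{j\kappa}+\frac{D\lambda\Lambda}{\kappa}\Big)=O\Big(\frac{2^j}{j\kappa}\Big).
\]
So all but at most $2^{-j-1}n$ vertices have a path to $Y$ of $\omega$-weight $O(2^j/(j\kappa))$ with at most $y_{j+1}/\lambda=O(D\Lambda/\kappa)$ edges. For $j=\lceil\log_2n\rceil$ there are no exceptions.

Let each vertex use the least $j$ for which it is not an exception. At most $2^{1-j}n$ vertices use a given $j$, so these paths have total weight $O(\sum_jn/(j\kappa))=O(n\Lambda/\kappa)$. Appending the paths from Step 1 completes the proof.
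\end{proof}

\subsection{A small family of tests}

Let $H$ be as in Lemma \ref{lem:routing}, with $n$ vertices and edge set $E$. Put
\[
\kappa=C_0\log D,\qquad\eta=\frac{\alpha}{1000},\qquad\beta=\frac{4C_1}{C_0},\qquad\ell=\beta D,\qquad q=\Big\lfloor\frac{\alpha D}{100\log D}\Big\rfloor.
\]
The expansion of a single vertex gives $C_0\log D\log n\le2D$. So, taking $C_0$ large, we may assume that $D/\log n$ and $D$ are large in terms of $\alpha$, that $q\ge\alpha D/(200\log D)$, and that $16L\beta\le\eta$. In particular, we may use Lemma \ref{lem:cheap} with $\Lambda=\log D$.

Partition the vertices into sets $V_1,\dots,V_q$ so that every vertex has at least $\alpha D/(2q)$ neighbours in each $V_i$. This is possible by the local lemma. In a uniformly random partition a given vertex fails with probability at most $qe^{-\alpha D/(8q)}\le D^{-11}$, and its failure is independent of all but at most $4D^2$ others. For $S\su V_i$, let $M_i(S)$ be the set of vertices that have more than half of their $V_i$-neighbours in $S$.

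A \emph{test} is an edge set $Q$ together with a budget $b_Q\ge|Q|$ and a scale $\ell_Q$. We use two kinds of test.
\begin{itemize}
\item For each vertex, $Q$ is the set of edges at that vertex, $b_Q=2D$ and $\ell_Q=2$.
\item For each integer $s$ with $\alpha D/2\le s\le n/2$, each $i$ with $|V_i|\le4n/q$ and each $S\su V_i$ with $|S|\le4s/q$, we let $Q$ be the cut of $M_i(S)$, with $b_Q=|Q|+\kappa s\log(n/s)$ and $\ell_Q=\ell$.
\end{itemize}
A path with at most $\ell$ edges contains at most $\ell_Q$ edges of any test $Q$. Write $u_Q=\eta b_Q/\ell_Q$.

\begin{claim}\label{cl:count}
We have $\sum_Qe^{-u_Q/4}\le1/4$. In particular, $u_Q\ge1$ for every test.
\end{claim}

\begin{proof}
The tests of the first kind contribute $ne^{-\eta D/4}\le1/8$. For a given $s$, the number of tests of the second kind is at most $q(en/s)^{4s/q}\le q(n/s)^{10s/q}$. Since $\eta\kappa q/(4\ell)\ge\eta\alpha C_0/(800\beta)\ge11$, each of them has $e^{-u_Q/4}\le(n/s)^{-11s/q}$. Their total contribution is therefore at most
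\[
\sum_{s\ge\alpha D/2}q\,2^{-s/q}\le2q^2\,2^{-50\log D}\le\frac18.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:cuts}
If an edge set $R$ satisfies $|R\cap Q|\le2\eta b_Q$ for every test $Q$, then $H-R$ is a $(\kappa/2)$-expander.
\end{claim}

\begin{proof}
We show that $R$ contains at most half of the cut of each set $U$ of size $s\le n/2$. Every vertex meets at most $4\eta D$ edges of $R$. This suffices when $s<\alpha D/2$, because then $\partial(U)\ge s\alpha D/2$.

Otherwise, let $W_i$ be the symmetric difference of $U$ and $M_i(U\cap V_i)$. A vertex of $W_i$ sends at least $\alpha D/(4q)$ edges of the cut of $U$ into $V_i$. Hence $\sum_i|W_i|\le8q\,\partial(U)/(\alpha D)$. By averaging, there is an index $i$ with
\[
|V_i|\le\frac{4n}q,\qquad|U\cap V_i|\le\frac{4s}q,\qquad|W_i|\le\frac{32\,\partial(U)}{\alpha D}.
\]
Let $Q$ be the test given by $s$, $i$ and $U\cap V_i$. It differs from the cut of $U$ only in edges that meet $W_i$. So $b_Q\le2\partial(U)+2D|W_i|\le66\,\partial(U)/\alpha$. The number of edges of $R$ in the cut of $U$ is at most
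\[
2\eta b_Q+4\eta D|W_i|\le\frac{260\eta}{\alpha}\,\partial(U)\le\frac{\partial(U)}2.\qedhere
\]
\end{proof}

\subsection{Choosing the paths}

We use an exponential penalty, as in online routing \cite{AAFPW}, but we minimise it over all the paths at once. A \emph{$j$-routing} is a family of edge-disjoint paths $P_1,\dots,P_j$ joining the first $j$ pairs of the list, each with at most $\ell$ edges. If $R$ is the union of these paths, define
\[
z_Q=\frac{|R\cap Q|}{\ell_Q},\qquad y_Q=e^{z_Q-u_Q},\qquad\Phi=\sum_Qy_Q.
\]
Suppose that $\Phi\le e$. Then $z_Q\le u_Q+1\le2u_Q$ for all $Q$, so $H-R$ is a $(\kappa/2)$-expander by Claim \ref{cl:cuts}. Apply Lemma \ref{lem:cheap} to it, and for each pair take a path inside the union of the two walks. This gives the following statement.
\begin{itemize}
\item[$(*)$] If $\Phi\le e$, then for any weights $\omega$ the pairs of the whole list can be joined by paths $P_1',P_2',\dots$ in $H-R$, each with at most $\ell$ edges, such that $\sum_i\omega(P_i')\le L\beta\,\omega(E)$.
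\end{itemize}
The paths $P'_i$ need not be disjoint from one another.

We prove by induction on $j$ that there is a $j$-routing with $\Phi\le1$, which implies the lemma. For $j=0$ this follows from Claim \ref{cl:count}. Given such a $(j-1)$-routing, we add a path for the $j$th pair using $(*)$. This increases each $z_Q$ by at most $1$, so some $j$-routing has $\Phi\le e$.

Take a $j$-routing with $\Phi$ minimal, and apply $(*)$ to it with the weights
\[
\omega(f)=\sum_{Q\ni f}\frac{y_Q}{\ell_Q}\qquad(f\in E).
\]
Replacing a single path $P_i$ by $P_i'$ gives another $j$-routing. Since $e^{a-b}-1\le2a-b/2$ for $a,b\in[0,1]$, this replacement increases $\Phi$ by at most $2\omega(P_i')-\omega(P_i)/2$. By minimality, $\omega(P_i)\le4\omega(P_i')$. Summing over $i\le j$ and using $|Q|\le b_Q$, we obtain
\[
\sum_Qy_Qz_Q=\sum_{i\le j}\omega(P_i)\le4L\beta\,\omega(E)\le\frac{4L\beta}{\eta}\sum_Qy_Qu_Q\le\frac14\sum_Qy_Qu_Q.
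\]
Call a test \emph{heavy} if $z_Q>u_Q/2$. All other tests have $y_Q\le e^{-u_Q/2}$. Rearranging the last inequality gives
\[
\sum_{Q\text{ heavy}}y_Qu_Q\le\sum_{Q\text{ heavy}}y_Q(4z_Q-u_Q)\le\sum_{Q\text{ not heavy}}y_Q(u_Q-4z_Q)\le\sum_Qu_Qe^{-u_Q/2}.
\]
Finally, $u_Q\ge1$ and $u_Qe^{-u_Q/4}\le2$, so Claim \ref{cl:count} yields
\[
\Phi\le\sum_Q(1+u_Q)e^{-u_Q/2}\le4\sum_Qe^{-u_Q/4}\le1.
\]
This completes the induction and the proof of Lemma \ref{lem:routing}. \qed

\section{A vertex on no rainbow cycle}\label{sec:barrier}

In this section we prove Theorem \ref{thm:barrier}. The construction encodes the adversary of Azar, Naor and Rom \cite{ANR} for online load balancing. Let $J$ be large, and put
\[
h=4^J,\qquad\mu=Jh/4,\qquad\Delta=300\mu2^J=75J\cdot8^J,\qquad N=2^{4000\cdot8^J}.
\]

\subsection{The construction}

Consider the following game with a row of $2^J$ bins, all of them initially \emph{active}. In stage $i=0,\dots,J-1$ there are $2^{J-i}$ active bins, and a player puts $h2^{J-i}$ balls into them, one at a time. At the end of the stage, only the half of the active interval that holds more balls in total remains active (the left half, in case of a tie). Each stage raises the average load of the active bins by at least $h$. So after all $T=h(2^{J+1}-2)$ moves, the last active bin holds at least $Jh=4\mu$ balls.

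A \emph{state} $s$ records how many balls each bin has received so far in each stage. It determines the number $t(s)$ of moves made, the active bins, and the stage $i(s)$ of the next move. If $t(s)=T$, we call $s$ \emph{final} and put $i(s)=J$. There are at most $(T+1)^{J2^J}=2^{o(h)}$ states.

A \emph{funnel} has a class $V_s$ of $4^{t(s)}N$ vertices for each state $s$. Give each bin two palettes of $\mu$ colours, one even and one odd, with all palettes disjoint. Whenever a move leads from $s$ to $s'$, join $V_s$ to $V_{s'}$ by $\mu$ edge-disjoint matchings, each covering $V_s$. Colour these matchings with the palette that belongs to the chosen bin and has the parity of $t(s)$. A state has at most one predecessor and one successor for each bin, so this colouring is proper.

The graph $G$ consists of $\Delta$ disjoint funnels, a vertex $x$, and one further class of $4^{T+h}N$ vertices called the \emph{bulk}. The bulk contains all but $o(n)$ of the $n$ vertices. We add the following edges, giving each of them a new colour of its own.
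\begin{itemize}
\item Join $x$ to one vertex in the initial class of each funnel.
\item Join the union of all final classes to the bulk by $\mu$ edge-disjoint matchings, each covering that union.
\item On each class $V$, including the bulk, place a $\Delta$-regular graph in which every $U\su V$ has at least $0.99\Delta|U||V\setminus U|/|V|$ edges to $V\setminus U$.
\end{itemize}
For the last item, note that $|V|$ is a power of $2$, that $\Delta/\log n\to\infty$ and that $\Delta^2=o(|V|)$. By Hoeffding's inequality, $\Delta$ random generators of an elementary abelian $2$-group of order $|V|$ give, with high probability, a simple Cayley graph with second eigenvalue at most $\Delta/100$. Such a graph has the required property.

Each vertex other than $x$ has at most $3\mu2^J=\Delta/100$ neighbours outside its class. So all degrees lie between $\Delta$ and $1.01\Delta$. Also $\log_2(n/N)\le4\cdot8^J$, which gives $\log n=\Theta(8^J)$ and $\Delta=\Theta(\log n\log\log n)$.

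\subsection{Rainbow paths}

Consider a path from $x$ up to its first visit to a final class $V_s$, and let $b$ be the last active bin of $s$. After its first edge, this path stays inside one funnel. Follow the number of balls in $b$ along it. This number rises from $0$ to at least $4\mu$. It changes by at most one at each step, and only along edges that have one of the $2\mu$ colours of $b$. So the path is not rainbow.

Hence no rainbow path from $x$ reaches the bulk. Every cycle through $x$ visits two different funnels, and so it passes through the bulk. Therefore no such cycle is rainbow.

\subsection{Expansion}

It remains to show that $G$ is a robust sublinear expander. It is enough to prove that every non-empty $U$ satisfies
\begin{equation}\label{eq:exp}
\partial(U)\ge0.7\,\Delta|U|\,\frac{\log(n/|U|)}{\log n}.
\end{equation}
Indeed, if $|U|\le n^{1-\varepsilon}$, then at least $0.36\,\varepsilon\Delta|U|$ edges of the cut survive the permitted deletions, and they have at least $\varepsilon|U|/3$ endpoints outside $U$. Since $y\log(1/y)\le(1-y)\log(1/(1-y))$ for $1/2\le y<1$, we may assume that $|U|\le n/2$.

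If $|U|\le N/10$, then the edges inside the classes and the edges at $x$ give $\partial(U)\ge(0.89\Delta-1)|U|$, which implies \eqref{eq:ex}. So assume that $|U|>N/10$. Then $\log(n/|U|)/\log n\le1/800$.

Let $U'$ be the union of the classes that have more than half of their vertices in $U$. Let $W$ be the symmetric difference of $U'$ and $U\setminus\{x\}$, and let $e'$ be the number of edges of $G-x$ in the cut of $U'$. Counting edges inside classes and between classes separately, we get
\[
\partial(U)\ge0.49\Delta|W|+\big(e'-\Delta|W|/100\big)\ge\Delta|W|/3+e'.
\]
This gives \eqref{eq:exp} if $|W|\ge|U|/3$. Otherwise $|U|/2\le|U'|\le2n/3$, so $U'$ is a union of funnel classes.

Direct the edges between classes towards the bulk. A funnel class $V_s$ sends out exactly $\mu2^{J-i(s)}|V_s|$ edges. It receives at most half as many, because it has at most $2^{J-i(s)+1}$ predecessors, each a quarter of its size. Moreover, if $V_s\su U'$, then
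\[
\log\frac n{|U|}\le\log\frac{2n}{|V_s|}\le\big(T-t(s)+h+1\big)\log4\le3h2^{J-i(s)}.
\]
It follows that
\[
e'\ge\frac\mu2\sum_{V_s\su U'}2^{J-i(s)}|V_s|\ge\frac{\mu}{6h}|U'|\log\frac n{|U|}\ge\frac J{48}|U|\log\frac n{|U|}.
\]
Since $0.7\Delta/\log n\le0.7\cdot75J/(4000\log2)<J/48$, this proves \eqref{eq:exp} and hence Theorem \ref{thm:barrier}. \qed

\section{Concluding remarks}

Theorem \ref{thm:main} leaves a gap of order $(\log\log k)^2$ between the bounds on $t(k)$. Our factor $\log\log k$ enters through the number of scales in Lemma \ref{lem:cheap} and through the size of the fingerprints. Removing it would confirm the conjectured bound $O(\log n)$ for all Cayley graphs of $S_k$ generated by transpositions.

\begin{qn}
Is $t(k)=O(k\log k)$? Is $t(k)=\Theta(k\log k/\log\log k)$?
\end{qn}

The proof gives more than one relation. It finds three large sets of points such that every permutation preserving each of them, and fixing all other points, is a product of distinct given transpositions. Lemma \ref{lem:mixing} does not depend on the generators being transpositions, but the construction of the highway does.

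\begin{qn}
Does every dissociated subset of $S_k$, in the sense of \cite{ABSZZ}, have size at most $k(\log k)^{1+o(1)}$?
\end{qn}

Finally, the graph in Theorem \ref{thm:barrier} has many rainbow cycles inside its classes, so it is not a counterexample to the general conjecture. It shows that a proof of the conjecture cannot rest only on expansion from an arbitrary starting vertex. Such a proof would have to choose the starting vertex, or pass to a subgraph with some further property.

\end{document}
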